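\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\fdt{{\rm fdt}}
\def\b{\beta}
\def\R{{\mathbb R}}
\def\tr{{\mathsf T}}
\def\nn{\noindent}
\def\prf{\noindent{\bf Proof:\ }}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}

\begin{document}

\title[A short proof of the FDT regime]
{A short proof of the FDT regime for spherical\\ spin glasses at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\bf AMS Subject Classification:} Primary: 82C44. Secondary: 82C31, 45J05.}

\begin{abstract}
Dembo, Guionnet and Mazza proved that at high temperature the limiting
correlation and response functions of the Langevin dynamics for the spherical
mixed $p$-spin model become stationary and obey the fluctuation-dissipation
relation. We give a short, self-contained proof of their theorem, with an
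explicit range of temperatures and an exponential rate of convergence. The
stationary pair solves the equations up to one boundary term, and a continuity
argument keeps the solution exponentially close to it.
\end{abstract}

\maketitle

\section{Introduction}

A spin glass started out of equilibrium is expected to age at low temperature
and to forget its initial state at high temperature. In the latter case its
correlation and response should eventually depend only on time differences, and
be related by the Fluctuation-Dissipation Theorem (FDT). We consider this question
for the Langevin dynamics, at inverse temperature $\b$, of $N$ spherical spins in
a centered Gaussian potential of covariance $N\nu(\langle x,y\rangle/N)$, where
\[
\nu(x)=\sum_{p=2}^m\frac{a_p^2}{p!}\,x^p,\qquad a_m\neq0 .
\]
Set $\psi(x)=\nu'(x)+x\nu''(x)$. When the initial state is independent of the
potential, the correlation $C$ and the response $R$ satisfy, in the limit
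$N\to\infty$ and for $s\ge t\ge0$,
\begin{align}
\partial_sR(s,t)&=-\mu(s)R(s,t)+\b^2\int_t^sR(u,t)R(s,u)\nu''(C(s,u))\,du,
\label{eqR}\\
\partial_sC(s,t)&=-\mu(s)C(s,t)+\b^2\int_0^sC(u,t)R(s,u)\nu''(C(s,u))\,du
\label{eqC}\\
&\hspace{28mm}+\b^2\int_0^t\nu'(C(s,u))R(t,u)\,du,\notag\\
\mu(s)&=\frac12+\b^2\int_0^s\psi(C(s,u))R(s,u)\,du .\label{eqmu}
\end{align}
These equations go back to \cite{CHS,CK}. They are derived rigorously in
\cite{BDG} for a soft spherical constraint, and \cite[Proposition 1.1]{DGM} passes
to the hard constraint and shows that they have a solution.

By a \emph{solution} we mean any pair of real continuous functions on
$\{0\le t\le s\}$, differentiable in $s$, which satisfies
\eqref{eqR}--\eqref{eqmu} and $R(t,t)=C(t,t)=1$, with the conventions
$C(t,s)=C(s,t)$ and $R(t,s)=0$ for $t<s$. We use no other property of $(R,C)$.

The long time limit is described by the FDT equation
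\begin{equation}\label{eqD}
D'(\tau)=-\int_0^\tau\phi(D(v))D'(\tau-v)\,dv-\frac12,\qquad D(0)=1,
\end{equation}
where $\phi(x)=\frac12+2\b^2\nu'(x)$. We prove the following quantitative form of
the main theorem of Dembo, Guionnet and Mazza \cite[Theorem 1.3]{DGM}.

\begin{theo}\label{FDT}
Let $\b_1=(180\,\psi'(2))^{-1/2}$ and $0\le\b<\b_1$. Equation \eqref{eqD} has
exactly one continuously differentiable solution $C_\fdt$ with values in $[0,1]$.
Setting $R_\fdt=-2C_\fdt'$, we have
\begin{equation}\label{decay}
0<R_\fdt(\tau)\le C_\fdt(\tau)\le2e^{-\tau/6},\qquad\tau\ge0 .
\end{equation}
Any solution $(R,C)$ of \eqref{eqR}--\eqref{eqmu} satisfies, for all $t,\tau\ge0$,
\begin{equation}\label{rate}
|C(t+\tau,t)-C_\fdt(\tau)|\vee|R(t+\tau,t)-R_\fdt(\tau)|
\le(\b/\b_1)^2\,e^{-(t+\tau)/6}.
\end{equation}
In particular, $C(t+\tau,t)\to C_\fdt(\tau)$ and $R(t+\tau,t)\to-2C_\fdt'(\tau)$
as $t\to\infty$.
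\end{theo}

Since $\psi'(2)=2\nu''(2)+2\nu'''(2)\ge2\nu''(0)$, we have
$\b_1\le1/(2\sqrt{\nu''(0)})$, as in \cite{DGM}. The threshold is left unspecified
there, but the proof of \cite[Proposition 4.2]{DGM} requires $M_C\b^2\le1/3$ for a
constant $M_C\ge96\,\psi'(2)$. It therefore applies only when
$\b^2\psi'(2)\le1/288$, a range contained in ours. Like \cite{DGM}, we do not
reach the predicted dynamical critical temperature.

The facts we need about \eqref{eqD} are collected in the next proposition, which
is proved in Section \ref{sec-fdt}.

\begin{prop}\label{propD}
For every $\b\ge0$, equation \eqref{eqD} has exactly one continuously
differentiable solution $D$ with values in $[0,1]$. The function $r=-2D'$ is
continuously differentiable and $0<r\le D$. If $\kappa:=2\b^2\nu'(1)<1/20$, then
\begin{equation}\label{Dbd}
\int_0^\infty e^{\tau/6}D(\tau)\,d\tau\le4
\qquad\text{and}\qquad D(\tau)\le2e^{-\tau/6}\quad\text{for all }\tau\ge0.
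\end{equation}
\end{prop}

The proof of Theorem \ref{FDT} in \cite{DGM} first shows that the limits exist
and then identifies them. The response is expanded over non-crossing involutions,
following \cite{GM}, and bounded through the Laplace transform of the semicircle
law. A map on two-time functions is shown to preserve a class of decaying
functions, to preserve the existence of limits, and to be a contraction. A second
contraction gives uniqueness for the resulting stationary system, which is finally
matched with \eqref{eqD}. This scheme is adapted in \cite{DS1} to disorder
dependent initial conditions. Related high temperature theorems are proved in
\cite{Z} with a magnetic field, and in \cite{AB} for two non-reciprocally coupled
systems.

We start instead from the answer. The pair $(r(s-t),D(s-t))$ solves
\eqref{eqR}--\eqref{eqmu} up to the boundary term $2\b^2\nu'(D(s))D(t)$. This term
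is exponentially small in the \emph{later} time $s$, uniformly in $t$. We therefore
measure the distance between the two pairs with the weight $e^{s/6}$, and show in
Section \ref{sec-conv} that if it is at most $1$, then it is at most
$(\b/\b_1)^2$. As $s=t+\tau$, this one bound gives both the convergence in $t$ and
the decay in $\tau$. It replaces the expansion, both contractions and the
stationary system, and it needs no a priori estimate on $(R,C)$.

Several ingredients are known. The boundary term is the one produced by an
initial state drawn from the Gibbs measure, see \cite{BBM}, and it is shown in
\cite{DS2} that above the transition temperature such a state yields the FDT
solution. The integration by parts behind this fact (Lemma \ref{lem-stat} below)
also appears in \cite[Sections 5 and 6]{DGM}. Closest to our approach is
\cite[Proposition 6.1]{DGM}, which compares $(R,C)$ with the stationary pair on
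time windows of bounded length, \emph{assuming} that a certain memory term
converges. Equations such as \eqref{eqD} are studied in greater generality in
\cite{GS} and \cite[Proposition 1.4]{DGM}, and exponential weights and continuity
arguments are standard tools. Our contribution is the comparison over the whole
past with a weight in $s$ alone, which closes without any such assumption. None of
the cited results is used in the proofs.

\section{Solving the FDT equation}\label{sec-fdt}

We write $(g*h)(\tau)=\int_0^\tau g(\tau-v)h(v)\,dv$. Since $\nu$ has non-negative
coefficients and $\nu'(0)=0$, we have $0\le\nu'(x)\le\nu'(1)x$ on $[0,1]$, and
$\nu'(1)\le\nu''(1)$.

\medskip
\nn{\bf Proof of Proposition \ref{propD}.}

\nn$\bullet$ {\it Existence and uniqueness.}
Let $\bar\phi$ agree with $\phi$ on $[0,1]$ and be constant on $(-\infty,0]$ and on
$[1,\infty)$. It is $\phi'(1)$-Lipschitz and bounded by $L=\phi(1)$. For continuous
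$g$ on $\R_+$ set
\[
D_g(\tau)=1-\frac12\int_0^\tau g(v)\,dv,\qquad\Phi(g)=1-\bar\phi(D_g)*g .
\]
The continuously differentiable solutions of \eqref{eqD}, with $\bar\phi$ in place
of $\phi$, are exactly the functions $D_g$ with $\Phi(g)=g$. The bound
$|g(\tau)|\le e^{L\tau}$ is preserved by $\Phi$. For such $g$, any continuous $h$
and $\tau\le T$,
\[
|\Phi(g)-\Phi(h)|(\tau)\le
\big(L+\phi'(1)Te^{LT}\big)\int_0^\tau|g(v)-h(v)|\,dv .
\]
Hence the Picard iterates $\Phi^n(0)$ converge locally uniformly to a fixed point
$r$, and by Gronwall's lemma there is no other. It remains to check that $D=D_r$
takes values in $[0,1]$.

\smallskip
\nn$\bullet$ {\it Positivity.}
Let $T_0\in(0,\infty]$ be the first time at which $r$ or $D$ vanishes. On $[0,T_0)$
we have $0<D\le1$, so $r=1-(\frac12+k)*r$, where
\[
k=2\b^2\nu'(D)\ge0,\qquad-k'=\b^2\nu''(D)\,r\ge0 .
\]
Rearranging this equation, and differentiating it, we get respectively
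\begin{equation}\label{two}
D=r+k*r,\qquad\qquad r'=-\phi(1)\,r-k'*r .
\end{equation}
Thus $D(\tau)\ge r(\tau)\ge e^{-\phi(1)\tau}$ on $[0,T_0)$, which forces
$T_0=\infty$.

\smallskip
\nn$\bullet$ {\it Decay.}
Let $A(T)=\int_0^Te^{\tau/6}D(\tau)\,d\tau$. Integration by parts gives
\begin{equation}\label{parts}
0\le\int_0^Te^{\tau/6}r(\tau)\,d\tau=2-2e^{T/6}D(T)+\frac13A(T).
\end{equation}
We integrate the first identity of \eqref{two} against $e^{\tau/6}$ over $[0,T]$.
Since $k\le\kappa D$, this yields
\[
A(T)\le\big(1+\kappa A(T)\big)\int_0^Te^{\tau/6}r(\tau)\,d\tau
\le\big(1+\kappa A(T)\big)\Big(2+\frac13A(T)\Big).
\]
For $\kappa<1/20$ this excludes the value $A(T)=4$. As $A$ is continuous and
$A(0)=0$, it stays below $4$, and then $e^{T/6}D(T)\le5/3$ by \eqref{parts}.
\hfill\qed

\medskip
We now insert $D$ into the two-time equations. For kernels $F,Y$ on $\R_+^2$ let
\[
(F\circ Y)(s,t)=\int_0^sF(s,u)Y(u,t)\,du,\qquad Y^\tr(u,t)=Y(t,u).
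\]
With the pointwise products $\Sigma=\b^2\nu''(C)R$ and $M=\b^2\nu'(C)$, put
\[
I_R=\Sigma\circ R,\qquad I_C=\Sigma\circ C+M\circ R^\tr .
\]
Then \eqref{eqR}--\eqref{eqmu} state that for $X\in\{R,C\}$ and $s\ge t$,
\begin{equation}\label{sys}
\partial_sX=-\mu(s)X+I_X,\qquad\mu(s)=\frac12+I_C(s,s).
\end{equation}
Define $R_*(s,t)=r(s-t){\bf 1}_{s\ge t}$ and $C_*(s,t)=D(|s-t|)$. Let $\Sigma_*$ and
$M_*$ be formed from $(R_*,C_*)$ as above, and set
\[
I_R^*=\Sigma_*\circ R_*,\qquad
I_C^*(s,t)=(\Sigma_*\circ C_*+M_*\circ R_*^\tr)(s,t)+k(s)D(t).
\]

\begin{lem}\label{lem-stat}
For $X\in\{R,C\}$ and $s\ge t\ge0$,
\begin{equation}\label{sys*}
\partial_sX_*=-\phi(1)X_*+I_X^*,\qquad\phi(1)=\frac12+I_C^*(s,s).
\end{equation}
\end{lem}

\prf For $u\le s$ we have $\Sigma_*(s,u)=-k'(s-u)$ and $M_*(s,u)=\frac12k(s-u)$.
So the equation for $R_*$ is the second identity of \eqref{two}. Next, with
$\tau=s-t$, integration by parts in $u$ gives
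\begin{align*}
(\Sigma_*\circ C_*)(s,t)&=\int_0^s\partial_u[k(s-u)]\,D(|u-t|)\,du\\
&=k(0)D(\tau)-k(s)D(t)-\frac12\int_0^tk(s-u)r(t-u)\,du+\frac12(k*r)(\tau).
\end{align*}
The third term equals $-(M_*\circ R_*^\tr)(s,t)$. By \eqref{two}, the fourth equals
$\frac12D(\tau)+D'(\tau)$. Since $k(0)+\frac12=\phi(1)$, we obtain
$I_C^*(s,t)=\phi(1)D(\tau)+D'(\tau)$. This is the equation for $C_*$, and at
$\tau=0$ it gives $I_C^*(s,s)=\phi(1)-\frac12$.
\hfill\qed

\section{Exponential convergence for small $\b$}\label{sec-conv}

Fix $\b<\b_1$ and a solution $(R,C)$. Let
\[
\theta=\b^2\psi'(2)=2\b^2\big(\nu''(2)+\nu'''(2)\big),\qquad w(s)=e^{-s/6}.
\]
Then $\kappa\le\theta<1/180$, so \eqref{Dbd} holds. We measure the distance to the
stationary pair by
\[
\Delta(S)=\max_{0\le t\le s\le S}
\frac{|R-R_*|(s,t)\vee|C-C_*|(s,t)}{w(s)} .
\]

\begin{lem}\label{lem-mem}
If $\Delta(S)\le1$, then $|I_X-I_X^*|(s,t)\le20\,\theta\,w(s)$ for $X\in\{R,C\}$ and
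$0\le t\le s\le S$.
\end{lem}

\prf Let $u,t\in[0,s]$ with $s\le S$. Since $R_*$ and $C_*$ take values in $[0,1]$,
the hypothesis gives $|C|\le2$ on $[0,S]^2$. On $[-2,2]$ we have
$|\nu''|\le\nu''(2)$ and $|\nu'''|\le\nu'''(2)$. Writing
\[
\Sigma-\Sigma_*=\b^2\nu''(C)(R-R_*)+\b^2R_*\big(\nu''(C)-\nu''(C_*)\big),
\]
and using the mean value theorem and $r\le D$, we find that both $F=\Sigma$ and
$F=M$ satisfy
\[
|F-F_*|(s,u)\le\frac\theta2\,w(s),\qquad0\le F_*(s,u)\le\frac\theta2\,D(s-u).
\]
As $w$ is decreasing, each $Y\in\{R,C,R^\tr\}$ satisfies
\[
|Y-Y_*|(u,t)\le w(u\vee t)\le w(u),\qquad|Y(u,t)|\le D(|u-t|)+w(u).
\]
Now $F\circ Y-F_*\circ Y_*=(F-F_*)\circ Y+F_*\circ(Y-Y_*)$ and
$w(u)=w(s)e^{(s-u)/6}$. Hence, by \eqref{Dbd},
\begin{align*}
|F\circ Y-F_*\circ Y_*|(s,t)
&\le\frac\theta2\,w(s)\int_0^s\big[D(|u-t|)+w(u)+e^{(s-u)/6}D(s-u)\big]\,du\\
&\le\frac\theta2\,w(s)\,(8+6+4)=9\,\theta\,w(s).
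\end{align*}
The difference $I_R-I_R^*$ is one such term. The difference $I_C-I_C^*$ consists of
two such terms and the boundary term, for which
$0\le k(s)D(t)\le\kappa D(s)\le2\theta\,w(s)$.
\hfill\qed

\medskip
\nn{\bf Proof of Theorem \ref{FDT}.}
Proposition \ref{propD} provides $C_\fdt=D$ and $R_\fdt=r$, their uniqueness and
the bound \eqref{decay}. It remains to prove \eqref{rate}, that is,
$\Delta(S)\le180\,\theta=(\b/\b_1)^2$ for all $S$.

Suppose that $\Delta(S)\le1$. Subtracting \eqref{sys*} from \eqref{sys}, we have for
$X\in\{R,C\}$ and $0\le t\le s\le S$,
\[
\big(\partial_s+\phi(1)\big)(X-X_*)(s,t)
=(I_X-I_X^*)(s,t)-(I_C-I_C^*)(s,s)\,X(s,t).
\]
By Lemma \ref{lem-mem} and $|X|\le2$, the right side is at most $60\,\theta\,w(s)$
in absolute value. Since $X(t,t)=X_*(t,t)$ and $\phi(1)\ge\frac12$,
\[
|X-X_*|(s,t)\le60\,\theta\int_t^se^{-(s-v)/2}\,w(v)\,dv\le180\,\theta\,w(s).
\]
Thus $\Delta$ takes no value in the non-empty interval $(180\,\theta,1]$. It is
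continuous and $\Delta(0)=0$, so $\Delta(S)\le180\,\theta$ for all $S\ge0$.
\hfill\qed

\end{document}
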